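# Bandits with knapsacks via one supermartingale

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the optimal regret bound of Badanidiyuru, Kleinberg and Slivkins for stochastic bandits with knapsacks. The algorithm estimates no means, and the proof uses no concentration inequality, no linear programming duality and no imported regret theorem. It consists of one supermartingale and the doubling trick. The resulting bound is slightly stronger than the original, and the algorithm is faster.

## 1. Introduction

### The model

We use the model of [BKS]. There are $m$ arms, $d$ resources and a horizon $T$. Pulling arm $x$ gives a reward in $[0,1]$ and consumes an amount in $[0,1]$ of each resource. The outcome is a fresh sample from an unknown distribution depending on $x$, with means $r(x),c_1(x),\dots,c_d(x)$. Its coordinates may be arbitrarily correlated.

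As in [BKS], units are rescaled so that every budget equals the smallest one, $B\le T$. One resource is time, of which each pull uses $B/T$. The game ends after round $T$, or as soon as the total consumption of some resource exceeds $B$. In the latter case the last reward is forfeited.

Let $\mathrm{REW}$ be the algorithm's expected reward, and let $\mathrm{OPT}$ be that of the best policy that knows the distributions. Put

$$\mathrm{OPT_{LP}}=\max\Big\{\sum_x\xi_x r(x)\ :\ \xi\ge0,\ \ \sum_x\xi_xc_i(x)\le B\ \text{ for all } i\Big\}.$$

### Previous results

The main theorem of Badanidiyuru, Kleinberg and Slivkins [BKS, §5] gives an algorithm that takes $O(md)$ time per round and satisfies

$$V-\mathrm{REW}\le O\big(\sqrt{\log dT}\big)\Big(\sqrt{mV}+V\sqrt{m/B}\Big)+O(m\log(dT)\log T)\tag{1}$$

for both $V=\mathrm{OPT}$ and $V=\mathrm{OPT_{LP}}$. They also show that this is optimal up to logarithmic factors. Their proof of (1) combines:

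- a variance-sensitive tail inequality from earlier papers;
- the regret theorem for Hedge;
- a primal–dual comparison;
- an analysis of the accumulated errors of the confidence bounds.

The simplest proof of this rate known to me is that of Agrawal and Devanur [AD, Theorem 4.2], which also gives a high-probability guarantee. Their algorithm solves an optimistic linear program with shrunken budgets in every round. This removes Hedge, but the tail inequality and the error analysis remain, and the noise from sampling arms must also be controlled.

The reductions to adversarial bandits in [ISSS] and [KS] avoid confidence bounds on the arms. However, they import a bandit regret theorem, and their bounds depend polynomially on $T$. The bound of [ISSS] is near-optimal when $B$ and $\mathrm{OPT}$ are $\Omega(T)$. The textbook [S, §10.3] states the general optimal bound without proof.

### What is new

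Let
$$\Lambda=m\ln(7mT^2)+\ln(d+1).$$

**Theorem 1.** *There is an algorithm that knows only $m,d,B,T$, uses $O(m+d)$ operations per round, and satisfies*

$$V-\mathrm{REW}\le 40\Big(\sqrt{\Lambda V}+V\sqrt{\Lambda/B}\Big)$$

*on every instance, for both $V=\mathrm{OPT}$ and $V=\mathrm{OPT_{LP}}$.*

Operations here are real arithmetic operations and exponentials.

Theorem 1 implies (1): if $m>T$ then (1) is trivial, and otherwise $\Lambda=O(m\log T+\log d)$. It replaces $m\log d$ by $\log d$, removes the additive term, and reduces the time per round from $O(md)$ to $O(m+d)$. As in [AD], the algorithm differs from that of [BKS]. It is randomized, and the guarantee is in expectation, as in (1).

The main contribution is the proof, which occupies Sections 2–4. Apart from optional stopping at a bounded time and Jensen's inequality, it rests on two elementary facts:

$$\varphi(s):=s-1-\ln s\ \ge\ 0\qquad(s>0),\tag{2}$$

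$$e^{\theta u}\le 1+(e^\theta-1)u\qquad(\theta\in\mathbb R,\ 0\le u\le1).\tag{3}$$

Section 5 adds a short proof of the matching lower bound of [BKS]. It is independent of the rest.

**Credit.** Exponential potentials for resources are classical in packing [GK], and appear in [BKS] and [KS]. The function $\varphi$ gives the Bregman divergence of the log-barrier, which was used for first-order bandit bounds in [FLLST]. Zimmert and Marinov [ZM] showed that a log-barrier-type update needs no importance weights. The doubling trick is standard [ACFS].

To my knowledge, the new elements are the charging rule of Section 3 and the clock $\sigma$. The charging rule makes the logarithmic terms of the arm and resource potentials cancel exactly. The clock removes the need to know or estimate $V/B$.

## 2. The benchmark

Fix $V\in\{\mathrm{OPT},\mathrm{OPT_{LP}}\}$. We use only two facts about it. The first is that $V\le T$. The second is that some vector $\xi\in[1/m,\,2T]^m$ satisfies

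$$\sum_x\xi_xr(x)\ge V,\qquad \sum_x\xi_xc_i(x)\le B+2\quad\text{for all }i.\tag{4}$$

For $\mathrm{OPT_{LP}}$, start from an optimal solution of the linear program. Its coordinates sum to at most $T$, by the time constraint.

For $\mathrm{OPT}$, start from the expected numbers of pulls made by the optimal policy, counting the last round. The sums in (4) are then the expected totals of reward and consumption. These are at least $\mathrm{OPT}$ and at most $B+1$, respectively.

In both cases, adding $1/m$ to each coordinate gives (4). We write
$$Z=\frac{V}{B+2}.$$

## 3. The procedure and its supermartingale

The procedure has one parameter, $\eta\in(0,1]$. It keeps its total reward $R$, its total consumptions $C_1,\dots,C_d$, and a *clock* $\sigma$, all initially $0$. Each arm has a *debt* $a_x$, initially $\eta/T$. At every moment, let

$$\Phi=e^{\sigma-\eta R}+\sum_{i=1}^d e^{\eta C_i}.$$

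> **Charge($\eta$).** In each round:
>
> 1. Let $h=\big(\sum_x1/a_x\big)^{-1}$, and add $h$ to $\sigma$.
> 2. Pull one arm, choosing $x$ with probability $h/a_x$. Add its outcome to $R,C_1,\dots,C_d$.
> 3. Multiply the debt of the pulled arm by the factor by which step 2 changed $\Phi$.

Informally, consumption raises an arm's debt, reward lowers it, and indebted arms are pulled rarely. If reward has too little weight in $\Phi$, the debts grow. The clock then speeds up and gives reward more weight.

**Lemma 2.** *Run Charge($\eta$) until any bounded stopping time. At that time,*

$$\mathbb E\Big[Z\max_iC_i-R\Big]\le 2\eta\,\mathbb E[R]+3(1+Z)\frac{\Lambda}{\eta}.$$

**Proof.** Define the constants

$$\alpha=(1-e^{-\eta})V,\qquad \beta=(e^\eta-1)(B+2),\qquad q=\frac{\beta}{\alpha+\beta},\qquad z_x=\frac{\xi_x}{\alpha+\beta}.$$

We show that

$$\boxed{\,M=\sum_x\varphi(z_xa_x)+\ln\Phi-q\sigma\,}$$

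is a supermartingale from round to round.

Fix a round and condition on the past. Let $p_0,p_1,\dots,p_d$ be the fractions of $\Phi$ contributed by its $d+1$ terms **after step 1**. They sum to $1$ and are determined by the past.

*Step 1.* By (3), the ratio of the old value of $\Phi$ to the new one is
$$1-p_0+p_0e^{-h}\ge e^{-p_0h}.$$
So step 1 increases $M$ by at most $h(p_0-q)$.

*Steps 2 and 3.* If arm $x$ is pulled with outcome $(\hat r,\hat c)$, then $\Phi$ and $a_x$ are both multiplied by

$$f=p_0e^{-\eta\hat r}+\sum_{i=1}^dp_ie^{\eta\hat c_i}.$$

The changes in $\ln\Phi$ and $-\ln a_x$ cancel, so $M$ changes by exactly $z_xa_x(f-1)$. Arm $x$ is pulled with probability $h/a_x$, so $a_x$ cancels as well. By (3) and then (4), the expected change is

$$
\begin{aligned}
h\sum_xz_x\,\mathbb E[f-1\mid x]
&\le h\sum_xz_x\Big((e^\eta-1)\sum_{i=1}^dp_ic_i(x)-(1-e^{-\eta})\,p_0\,r(x)\Big)\\
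&\le h\,\frac{(1-p_0)\beta-p_0\alpha}{\alpha+\beta}\\
&= h(q-p_0).
\end{aligned}
$$

The two bounds add up to zero. Since $e^{-\eta}\le f\le e^\eta$, the variable $M$ is bounded after any fixed number of rounds. Hence $M$ is a supermartingale.

*Initial value.* We have $\alpha\le\eta T$ and $2\eta\le\beta\le2\eta(B+2)\le6\eta T$. So initially

$$z_xa_x=\frac{\eta\,\xi_x}{T(\alpha+\beta)}\in\Big[\frac1{7mT^2},\,1\Big].$$

Thus $\varphi(z_xa_x)\le\ln(7mT^2)$. Initially $\Phi=d+1$ and $\sigma=0$, so $M$ starts at a value at most $\Lambda$.

*Final value.* Let $L=\max_iC_i$. Both $\sigma-\eta R$ and $\eta L$ are at most $\ln\Phi$, so
$$\ln\Phi\ge q(\sigma-\eta R)+(1-q)\eta L.$$
With (2), this gives $M\ge\eta\big((1-q)L-qR\big)$. By optional stopping,

$$(1-q)\,\mathbb E[L]-q\,\mathbb E[R]\le\Lambda/\eta .$$

Now $(1-q)/q=\alpha/\beta=e^{-\eta}Z$. Multiplying by $e^\eta/q=e^\eta+Z$ gives

$$Z\,\mathbb E[L]\le e^\eta\,\mathbb E[R]+(e^\eta+Z)\Lambda/\eta .$$

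The lemma follows from $e^\eta\le1+2\eta\le3$. ∎

## 4. Proof of Theorem 1

When the game ends, some resource, possibly time, has total consumption at least $B$. So Lemma 2 with $\eta=\sqrt{\Lambda/\min(V,B)}$ would already give the theorem. Since $V$ is unknown, we choose $\eta$ by doubling.

> **The algorithm.** In stage $j=0,1,2,\dots$, run a fresh copy of Charge($2^{-j}$). If $4^j\Lambda<B$, move to the next stage as soon as this copy has collected reward at least $4^j\Lambda$. Otherwise stay in this stage until the game ends.

Each round takes $O(m+d)$ operations.

Let $D=\sqrt{\Lambda V}+V\sqrt{\Lambda/B}$. We may assume $\Lambda\le\min(V,B)$, since otherwise $D\ge V$. As $\Lambda\ge1$, this assumption gives $1+2Z\le2D$.

Let $S$ be the total reward observed, including the last round, so that $\mathrm{REW}\ge\mathbb E[S]-1$. We may assume $\mathbb E[S]\le V$, since otherwise $V-\mathrm{REW}\le1\le 2D$.

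Let $k$ be the last stage played. For $j\le k$, let $R_j$ be the reward in stage $j$, and let $L_j$ be the largest consumption of any resource in that stage. Then
$$\sum_{j\le k}R_j=S,\qquad\sum_{j\le k}L_j\ge B.$$

Given the history at the start of a stage, its length is a bounded stopping time. Apply Lemma 2 conditionally to each stage that starts, and sum:

$$ZB-\mathbb E[S]\le\mathbb E\sum_{j\le k}\Big(2\cdot2^{-j}R_j+3(1+Z)2^j\Lambda\Big).$$

If $4^j\Lambda<B$, then $R_j\le4^j\Lambda+1$, so $2^{-j}R_j\le2\cdot2^j\Lambda$. Otherwise $2^{-j}R_j\le R_j\sqrt{\Lambda/B}$. Therefore

$$ZB-\mathbb E[S]\le2V\sqrt{\Lambda/B}+7(1+Z)\Lambda\;\mathbb E\sum_{j\le k}2^j.\tag{5}$$

If $k\ge1$, then stage $k-1$ was completed, so $4^{k-1}\Lambda\le\min(S,B)$. In all cases,
$$\sum_{j\le k}2^j\le1+4\sqrt{\min(S,B)/\Lambda}.$$
By Jensen's inequality, the expectation of this sum is at most $5\sqrt{\min(V,B)/\Lambda}$. Since $Z\le V/B$, we also have $(1+Z)\sqrt{\Lambda\min(V,B)}\le D$.

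The right side of (5) is therefore at most $2D+35D$. Finally, $V=ZB+2Z$, so

$$V-\mathrm{REW}\le\big(ZB-\mathbb E[S]\big)+2Z+1\le39D.\qquad∎$$

## 5. Complement: the matching lower bound

The lower bound of [BKS, §6] also has a short proof. We use their instances and the relative-entropy method of [ACFS]. The simplification is to track an arm's consumption, which is bounded by $B+1$, in place of its number of pulls. This removes the tail estimates for stopping times.

**Theorem 3** ([BKS]). *Fix $m\ge2$, $B\ge1$ and $v\ge1$. For all sufficiently large $T$, every algorithm has regret*
$$\Omega\Big(\min\big\{v,\ \sqrt{mv}+v\sqrt{m/B}\big\}\Big)$$
*on some instance with $m$ arms, budget $B$, horizon $T$ and $\mathrm{OPT}=v$.*

The instances use one resource besides time. Any further resources are never consumed.

**Proof.** In both constructions below, the outcome of a pull is determined by one random bit. For a parameter $n>0$, put $\delta=\frac18\min\{1,\sqrt{m/n}\}$. Under $P_0$, every arm's bit has mean $p\le\frac14$. Under $P_x$, arm $x$ instead has mean $p'=(1\pm\delta)p$.

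Let $N_x$ count the pulls of $x$. Suppose $K_1,\dots,K_m\ge0$ are functions of the transcript with $\sum_xK_x\le n$ and $\mathbb E_0K_x=p\,\mathbb E_0N_x$. Choose $x$ with $\mathbb E_0K_x\le n/m$. By the chain rule and the bound $\mathrm{KL}\le\chi^2$,

$$\mathrm{KL}(P_0\|P_x)\le\frac{(p-p')^2}{p'(1-p')}\,\mathbb E_0N_x\le2\delta^2\,\mathbb E_0K_x\le\frac1{32}.$$

Pinsker's inequality, $\mathrm{TV}\le\sqrt{\mathrm{KL}/2}$, then gives

$$\mathbb E_xK_x\le n/m+n/8\le3n/4.\tag{6}$$

*(a) The bit is the reward, and only time is consumed.* Take $n=v$, $p'=(1+\delta)p=v/T$ and $K_y=pN_y$. Under $P_x$ we have $\mathrm{OPT}=v$. By (6), the algorithm earns at most

$$pT+\delta\,\mathbb E_xK_x\le \frac{v}{1+\delta}+\frac{3\delta v}{4}\le(1-\delta/8)\,v.$$

The regret is $\Omega(\min\{v,\sqrt{mv}\})$.

*(b) The bit is the consumption, and every pull pays the same fixed reward.* Take $n=\lfloor B\rfloor+1$ and $p'=(1-\delta)p$, and let $K_y$ be the total consumption of arm $y$. Choose $p$ so small that $\mu:=n/p'\ge\max\{v+2,\,16/\delta\}$.

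With no horizon, always pulling the special arm lasts $\mu$ rounds in expectation. So for large $T$, the optimal expected number $\omega$ of paid rounds satisfies
$$\omega\ge\mu-2\ge\max\{v,\,(1-\delta/8)\mu\}.$$
By symmetry, $\omega$ does not depend on which arm is special. Set the reward per pull to $v/\omega\le1$, so that $\mathrm{OPT}=v$.

By (6), the algorithm's total number of pulls $\tau$ satisfies

$$p'\,\mathbb E_x\tau=(1-\delta)\,\mathbb E_x\sum_yK_y+\delta\,\mathbb E_xK_x\le(1-\delta/4)\,n.$$

It therefore earns at most $(v/\omega)(1-\delta/4)\mu\le(1-\delta/8)v$. The regret is $\Omega(\min\{v,v\sqrt{m/B}\})$.

The larger of the two bounds proves the theorem. ∎
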